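\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Partitions of Inversion Sets in Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in any Coxeter group the number of left descents is additive over partitions of an inversion set into inversion sets, settling a conjecture of Hohlweg and Pons. In fact the whole distribution of lengths of left inversions is additive. Both statements come from a recursive description of all such partitions in terms of pivots. We also prove that the Schubert structure constant attached to a partition equals one for every Kac--Moody flag variety.
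\end{abstract}
\maketitle

\section{Introduction and Preliminaries}\label{sec:intro}

A \emph{partition} of an element $w$ of a Coxeter group is a family of elements $u_1,\ldots,u_k$ whose inversion sets are disjoint and have the inversion set of $w$ as their union. In finite Weyl groups, partitions index the nonzero structure constants of the Belkale--Kumar product \cite{BK}, control cup products of line bundles on flag varieties \cite{DR}, and describe faces of the Littlewood--Richardson cone \cite{Dewji}.

With our conventions the right descents of $w$ are the simple roots in its inversion set, so they are distributed among the $u_i$. Left descents are not. Hohlweg and Pons \cite{HP} conjectured that nevertheless, in every Coxeter group, their \emph{number} satisfies
\begin{equation}\label{eq:conj}
d_L(w)=d_L(u_1)+\cdots+d_L(u_k),
\end{equation}
and gave proofs in types $A$ and $B$. (Their conventions differ from ours by inverting every element.) Finite Weyl groups are covered by work of Francone and Ressayre \cite{FR}, who showed that the Belkale--Kumar structure constants of $G/B$ are $0$ or $1$, and by the structure theory of Dimitrov, Gigliotti, Ossip, Paquette and Wehlau \cite{DGOPW}. To our knowledge the conjecture has remained open for infinite Coxeter groups.

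In this paper we prove a $q$-analog of \eqref{eq:conj} for all Coxeter groups (Theorem~\ref{thm:main}), and we extend the theorem of Francone and Ressayre to all Kac--Moody flag varieties (Theorem~\ref{thm:schubert}). The proofs are uniform and do not use the finite cases just cited.

The strategy is the one that Gaetz and Gao \cite{GG} devised for separable elements. They color the positive roots with two colors and show that excluding a few local patterns forces a \emph{pivot}: a simple root such that all roots above it have one color. A pivot gives a parabolic factorization, and induction does the rest. A partition colors the roots with more colors, and no rank-two subsystem contains three of them. Theorem~\ref{thm:pivot} shows that this local condition again forces a pivot. The pivots of \cite{GG} are found type by type, which is impossible here, and we locate ours with the Perron--Frobenius theorem. In type $A$, Theorem~\ref{thm:pivot} follows from Gallai's theorem on edge colorings without rainbow triangles \cite{Gallai}, and the classes of roots in Section~\ref{sec:projection} are modeled on his implication classes.

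Background occupies the rest of Section~\ref{sec:intro}, and Section~\ref{sec:w0} treats complementary pairs in finite groups. Section~\ref{sec:partitions} states Theorems~\ref{thm:main} and~\ref{thm:pivot}. The first is deduced from the second in Section~\ref{sec:proof-main}, and Section~\ref{sec:schubert} gives the application to Schubert calculus. Section~\ref{sec:proof-pivot} proves Theorem~\ref{thm:pivot}.

\subsection{Root systems and Coxeter groups}
We refer to \cite{BB} for this material. Let $(W,S)$ be a Coxeter system. Let $V$ be the real vector space with basis $\Delta=\{\alpha_s : s\in S\}$ and symmetric form $\langle\alpha_s,\alpha_t\rangle=-2\cos(\pi/m_{st})$. The root system is $\Phi=W\Delta=\Phi^+\sqcup\Phi^-$, and a root $\beta$ gives the reflection $s_\beta(x)=x-\langle x,\beta\rangle\beta$. The \emph{inversion set} of $x\in W$ is
\[
I(x)=\{\beta\in\Phi^+ : x\beta\in\Phi^-\}.
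\]
It has $\ell(x)$ elements and determines $x$. We have $I(y)\subseteq I(x)$ if and only if $\ell(x)=\ell(xy^{-1})+\ell(y)$, and
\begin{equation}\label{eq:cocycle}
I(xy)=I(y)\sqcup y^{-1}I(x)\qquad\text{whenever }\ell(xy)=\ell(x)+\ell(y).
\end{equation}

For $J\subseteq S$ put $\Delta_J=\{\alpha_s : s\in J\}$ and $\Phi_J=\Phi\cap\spn\Delta_J$. This is the root system of the parabolic subgroup $W_J$, and $W_J$ permutes $\Phi^+\setminus\Phi_J$. Each $x$ has a length-additive factorization $x=x^Jx_J$ with $x_J\in W_J$ and $x^J$ in the set $W^J$ of minimal coset representatives. By \eqref{eq:cocycle},
\begin{equation}\label{eq:parabolic}
I(x)\cap\Phi_J=I(x_J),\qquad I(x)\setminus\Phi_J=x_J^{-1}I(x^J).
\end{equation}
The \emph{support} $\Supp(x)$ is the set of letters in a reduced word for $x$. If $J=\Supp(x)$, then applying \eqref{eq:cocycle} along such a word shows that $I(x)$ spans $\spn\Delta_J$ and that the reflections $s_\beta$ with $\beta\in I(x)$ generate $W_J$.

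Finally, set
\[
D(x)=\sum_{\beta\in I(x^{-1})}q^{\ell(s_\beta)}.
\]
The coefficient of $q$ in $D(x)$ is the number $d_L(x)$ of $s\in S$ with $\ell(sx)<\ell(x)$.

\subsection{Rank-two subsystems}
Two non-proportional roots span a plane $U$, and we call $\Psi=\Phi\cap U$ the \emph{rank-two subsystem} that they span. The following facts are standard (see \cite{Dyer} and \cite[Section 2]{RS}).

The set $\Psi^+=\Psi\cap\Phi^+$ lies in the cone spanned by two of its elements $\alpha,\alpha'$, its \emph{ends}. The reflections $s_\alpha,s_{\alpha'}$ generate a dihedral group $W_\Psi$ of order $2m\le\infty$, we have $\Psi=W_\Psi\{\alpha,\alpha'\}$, and $s_\alpha$ permutes $\Psi^+\setminus\{\alpha\}$. List $\Psi^+$ in angular order as
\[
\gamma_1=\alpha,\quad \gamma_2=s_\alpha\alpha',\quad\ldots,\quad\alpha'.
\]
Note that $s_{\gamma_1}$ and $s_{\gamma_2}$ also generate $W_\Psi$. If $m<\infty$, the list has $m$ terms, equally spaced at angle $\pi/m$ in a Euclidean plane. If $m=\infty$, it consists of two infinite sequences, one starting at each end, and roots in the same sequence have positive inner product. A \emph{segment} of $\Psi^+$ is a finite initial or final part of the list, possibly empty.

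\begin{proposition}[\cite{Dyer,RS}]\label{prop:segments}
A finite set $A\subseteq\Phi^+$ is an inversion set if and only if $A\cap\Psi$ is a segment for every rank-two subsystem $\Psi$.
\end{proposition}

\section{A Special Case: $w_0$}\label{sec:w0}

Suppose that $W$ is finite, with longest element $w_0$. Since $I(w_0x)=\Phi^+\setminus I(x)$, the two-part partitions of $w_0$ are the pairs $x,w_0x$. For these the conjecture is easy.

\begin{proposition}\label{prop:w0}
For all $x\in W$ we have $D(x)+D(w_0x)=D(w_0)$.
\end{proposition}
\begin{proof}
The map $\beta\mapsto-w_0\beta$ is an involution of $\Phi^+$. It preserves $\ell(s_\beta)$, because conjugation by $w_0$ permutes $S$. A positive root $\beta$ lies in $I(x^{-1}w_0)$ exactly when $-w_0\beta\notin I(x^{-1})$. So $D(w_0x)$ is the sum of $q^{\ell(s_\beta)}$ over $\Phi^+\setminus I(x^{-1})$.
\end{proof}

We write $w_0=w_0^Jw_0(J)$ for the parabolic factorization of $w_0$. Thus $w_0(J)$ is the longest element of $W_J$ and $I(w_0^J)=\Phi^+\setminus\Phi_J$.

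\section{Partitions}\label{sec:partitions}

From now on $W$ is an arbitrary Coxeter group.

\begin{definition}
Elements $u_1,\ldots,u_k$ form a \emph{partition} of $w$ if $I(w)=I(u_1)\sqcup\cdots\sqcup I(u_k)$. The partition is \emph{proper} if at least two parts differ from the identity $e$. A rank-two subsystem $\Psi$ is \emph{full} if $\Psi^+\subseteq I(w)$.
\end{definition}

\begin{lemma}\label{lem:rainbow}
Let $u_1,\ldots,u_k$ be a partition of $w$. A rank-two subsystem meets at most two of the sets $I(u_i)$, and if it meets two then it is full. Consequently any union of the sets $I(u_i)$ is an inversion set.
\end{lemma}
\begin{proof}
A nonempty segment contains one of the two ends, and a segment containing both ends is all of $\Psi^+$. This gives the first assertion. It follows that a union of some of the $I(u_i)$ meets $\Psi$ in the empty set, in one set $I(u_i)\cap\Psi$, or in $\Psi^+$. Now apply Proposition~\ref{prop:segments}.
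\end{proof}

\begin{example}[Type $A_3$]
The permutations $u=4123$ and $v=1342$ partition $w=4231$. The left descent sets of $u,v,w$ are $\{s_3\}$, $\{s_2\}$ and $\{s_1,s_3\}$, so the last is not the union of the first two. However,
\[
D(u)=q+q^3+q^5,\qquad D(v)=q+q^3,\qquad D(w)=2q+2q^3+q^5.
\]
\end{example}

\begin{example}[Type $\widetilde A_2$]
For $k\ge1$ the element $v=(s_0s_1s_2)^{2k}$ fixes $\alpha_1$. It follows that $s_1$ and $v$ partition $w=s_1v=vs_1$. Each part has one left descent, and $w$ has two.
\end{example}

Our first main theorem contains the conjecture of Hohlweg and Pons as its coefficient of $q$.

\begin{theorem}\label{thm:main}
If $u_1,\ldots,u_k$ is a partition of an element $w$ of any Coxeter group, then
\[
D(w)=D(u_1)+\cdots+D(u_k).
\]
In particular $d_L(w)=d_L(u_1)+\cdots+d_L(u_k)$.
\end{theorem}

The recursion behind this theorem uses the following notion. It generalizes inflation of permutations and appears for finite root systems in \cite{Dewji,DGOPW}.

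\begin{definition}
An element $x$ is \emph{inflated along} $J\subseteq S$ if $I(x)\setminus\Phi_J$ is stable under $W_J$.
\end{definition}

\begin{theorem}\label{thm:pivot}
Let $W$ be irreducible and let $u,v$ be a partition of $w$ with $\Supp(u)=\Supp(v)=S$. Then $W$ is finite, and there is a subset $J\subsetneq S$ such that $u$ and $v$ are inflated along $J$ and
\[
\Phi^+\setminus\Phi_J\subseteq I(w).
\]
\end{theorem}

For $s\notin J$, every positive root whose support contains $\alpha_s$ is then an inversion of $w$. This is the pivot condition of \cite{GG}.

\begin{example}[Type $A_4$]
The permutations $23514$ and $34152$ have full support and partition $45321$. Here $J=\{s_1\}$, and the numbers of left descents are $2$, $1$ and $3$.
\end{example}

\begin{corollary}\label{cor:support}
In a partition of an element of an irreducible Coxeter group, at most two parts have support $S$. If the group is infinite, at most one part does.
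\end{corollary}
\begin{proof}
Suppose that two parts have support $S$. By Lemma~\ref{lem:rainbow} they partition some element. By Theorem~\ref{thm:pivot}, $W$ is finite and all other parts have their inversions in $\Phi_J$ for some $J\ne S$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}

In this section we assume Theorem~\ref{thm:pivot}. The first lemma relates inflations to the elements studied by Brink and Howlett \cite{BH}, which carry a set of simple roots to simple roots.

\begin{lemma}\label{lem:inflated}
If $x$ is inflated along $J$, then $I(x^J)=I(x)\setminus\Phi_J$, $x^J\Delta_J\subseteq\Delta$, and
\[
D(x)=D(x^J)+D(x_J).
\]
\end{lemma}
\begin{proof}
Put $y=x^J$. By \eqref{eq:parabolic}, $I(y)=x_J(I(x)\setminus\Phi_J)=I(x)\setminus\Phi_J$, so $I(y)$ is $W_J$-stable. For $s\in J$, equation \eqref{eq:cocycle} gives
\[
I(ys)=\{\alpha_s\}\sqcup sI(y)=\{\alpha_s\}\sqcup I(y).
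\]
Hence $ys=s'y$ for some $s'\in S$. As $y\alpha_s$ is positive, $y\alpha_s=\alpha_{s'}$. Conjugation by $y$ therefore sends $J$ into $S$, and so preserves the lengths of elements of $W_J$. Finally \eqref{eq:cocycle} gives $I(x^{-1})=I(y^{-1})\sqcup yI(x_J^{-1})$, and the formula for $D(x)$ follows.
\end{proof}

\begin{lemma}\label{lem:support}
Let $u_1,\ldots,u_k$ be a partition of $w$ and let $J=\Supp(u_1)$. Then every $u_i$ is inflated along $J$.
\end{lemma}
\begin{proof}
This is clear for $i=1$. For $i>1$, take $\beta\in I(u_i)\setminus\Phi_J$ and $\gamma\in I(u_1)$, and let $\Psi$ be the subsystem they span. By Lemma~\ref{lem:rainbow}, $\Psi^+\subseteq I(u_1)\cup I(u_i)$. The root $s_\gamma\beta\in\Psi$ lies in $\Phi^+\setminus\Phi_J$, so it is not in $I(u_1)$. Hence it is in $I(u_i)\setminus\Phi_J$. The reflections $s_\gamma$ generate $W_J$, so we are done.
\end{proof}

Together with Theorem~\ref{thm:pivot}, these lemmas describe all partitions recursively.

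\begin{proposition}\label{prop:recursion}
Let $u_1,\ldots,u_k$ be a partition of $w$ with $k\ge2$, all $u_i\neq e$, and $\Supp(w)=S$. Then there is $J\subsetneq S$ such that $w$ and all the $u_i$ are inflated along $J$, and one of the following holds:
\begin{enumerate}
\item[(a)] $w_J\ne e$ and $w^J\neq e$, the $(u_i)_J$ partition $w_J$, and the $u_i^J$ partition $w^J$;
\item[(b)] $W$ is finite, $k=2$, $w=w_0^J$, both parts lie in $W^J$, and $u_2w_0(J)=w_0u_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first choose $J\subsetneq S$ along which all parts are inflated.
\begin{itemize}
\item If $W$ is reducible, let $J$ be a connected component of the Coxeter diagram. Then $W_J$ fixes every root outside $\Phi_J$.
\item Otherwise, if some part has support different from $S$, let $J$ be that support and use Lemma~\ref{lem:support}.
\item In the remaining case $k=2$ by Corollary~\ref{cor:support}, and we take $J$ from Theorem~\ref{thm:pivot}.
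\end{itemize}
In each case $w$ is also inflated along $J$. By \eqref{eq:parabolic} and Lemma~\ref{lem:inflated}, the $(u_i)_J$ partition $w_J$ and the $u_i^J$ partition $w^J$. Also $w^J\neq e$, since $\Supp(w)=S$. So (a) holds unless $w_J=e$.

If $w_J=e$, we are in the third case. Then $I(w)=\Phi^+\setminus\Phi_J$, so $w=w_0^J$ and both parts lie in $W^J$. Since $I(u_2)$ is $W_J$-stable,
\[
I(u_2w_0(J))=\Phi_J^+\sqcup I(u_2)=\Phi^+\setminus I(u_1)=I(w_0u_1).
\]
This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We induct on $\ell(w)$. We may discard the parts equal to $e$, assume $k\ge2$, and replace $S$ by $\Supp(w)$. Apply Proposition~\ref{prop:recursion}.

In case (a), both $w^J$ and $w_J$ are shorter than $w$. Lemma~\ref{lem:inflated} and induction give
\[
D(w)=D(w^J)+D(w_J)=\sum_i\bigl(D(u_i^J)+D((u_i)_J)\bigr)=\sum_iD(u_i).
\]
In case (b), the elements $u_2w_0(J)$ and $w_0$ are inflated along $J$. Lemma~\ref{lem:inflated} and Proposition~\ref{prop:w0} give
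\[
D(u_1)+D(u_2)+D(w_0(J))=D(u_1)+D(w_0u_1)=D(w_0)=D(w)+D(w_0(J)).
\]
Cancelling $D(w_0(J))$ finishes the proof.
\end{proof}

The recursion also identifies the elements that cannot be partitioned.

\begin{corollary}
An element $w$ of any Coxeter group has a proper partition if and only if it is inflated along some $J\subseteq\Supp(w)$ with $w_J\neq e$ and $w^J\neq e$.
\end{corollary}
\begin{proof}
Given such a $J$, the elements $w_J,w^J$ partition $w$ by Lemma~\ref{lem:inflated}. Conversely, suppose that $w$ has a proper partition. We may assume $S=\Supp(w)$ and apply Proposition~\ref{prop:recursion}. Case (a) is the claim.

In case (b), the last display shows that $|S\setminus J|=d_L(w)=d_L(u_1)+d_L(u_2)\ge2$. Choose $s\notin J$ and put $K=S\setminus\{s\}$. Then $I(w)\setminus\Phi_K=\Phi^+\setminus\Phi_K$ is nonempty and $W_K$-stable, and $I(w)$ contains a simple root of $\Phi_K$. So $K$ has the required properties.
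\end{proof}

\section{Schubert structure constants}\label{sec:schubert}

Let $W$ be the Weyl group of a complex Kac--Moody group $G$, and let $\{\sigma_x\}_{x\in W}$ be the Schubert basis of $H^*(G/B,\Z)$, with $\sigma_x$ of degree $2\ell(x)$. Write $c(u_1,\ldots,u_k;w)$ for the coefficient of $\sigma_w$ in $\sigma_{u_1}\cdots\sigma_{u_k}$. The next theorem is due to Francone and Ressayre \cite{FR} when $G$ is finite-dimensional.

\begin{theorem}\label{thm:schubert}
If $u_1,\ldots,u_k$ is a partition of $w$, then $c(u_1,\ldots,u_k;w)=1$.
\end{theorem}

We use the following standard facts \cite[Chapter XI]{Kumar}.
\begin{itemize}
\item There are operators $\partial_z$ for $z\in W$ with $\partial_z\sigma_x=\sigma_{xz^{-1}}$ if $\ell(xz^{-1})=\ell(x)-\ell(z)$, and $\partial_z\sigma_x=0$ otherwise.
\item The classes $\sigma_y$ with $y\in W^J$ span the subring $R_J=H^*(G/P_J,\Z)$, and $\partial_z$ is $R_J$-linear for $z\in W_J$.
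\item Structure constants indexed by elements of $W_J$ agree with those of the corresponding Levi subgroup.
\end{itemize}
Product formulas like the next one were found in finite type by Richmond \cite{Richmond} and Ressayre \cite{Ressayre}. We include a proof in the generality that we need.

\begin{lemma}\label{lem:product}
If $\ell(w_J)=\sum_i\ell((u_i)_J)$, then
\[
c(u_1,\ldots,u_k;w)=c(u_1^J,\ldots,u_k^J;w^J)\cdot c((u_1)_J,\ldots,(u_k)_J;w_J).
\]
\end{lemma}
\begin{proof}
Let $F_p$ be the span of the $\sigma_x$ with $\ell(x_J)\le p$. It is the common kernel of the $\partial_z$ with $z\in W_J$ and $\ell(z)>p$, so it is an $R_J$-module.

Let $y\in W^J$ and $z,z'\in W_J$ with $\ell(z')\ge\ell(z)$. Then $\partial_{z'}$ sends both $\sigma_y\sigma_z$ and $\sigma_{yz}$ to $\sigma_y$ if $z'=z$, and to $0$ otherwise. Hence
\[
\sigma_{yz}\equiv\sigma_y\sigma_z\pmod{F_{\ell(z)-1}}.
\]
By induction, $F_p$ is generated over $R_J$ by the $\sigma_z$ with $z\in W_J$ and $\ell(z)\le p$. Every class of degree at most $2p$ lies in $F_p$, so $F_pF_{p'}\subseteq F_{p+p'}$. Therefore
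\[
\prod_i\sigma_{u_i}\equiv\prod_i\sigma_{u_i^J}\cdot\prod_i\sigma_{(u_i)_J}\pmod{F_{\ell(w_J)-1}}.
\]
Apply $\partial_{w_J}$ and compare the coefficients of $\sigma_{w^J}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schubert}]
We induct on $\ell(w)$, making the same reductions as in the proof of Theorem~\ref{thm:main}, and apply Proposition~\ref{prop:recursion}. In case (a), Lemma~\ref{lem:product} applies and both factors equal $1$ by induction. In case (b), $G/P_J$ is a finite-dimensional flag variety and $\sigma_w$ is the class of a point. Since $u_2=w_0u_1w_0(J)$, the classes $\sigma_{u_1}$ and $\sigma_{u_2}$ are dual under the Poincar\'e pairing, so their product is $\sigma_w$.
\end{proof}

\section{Proof of Theorem \ref{thm:pivot}}\label{sec:proof-pivot}

Throughout this section $W,u,v,w$ are as in Theorem~\ref{thm:pivot}. In particular $S$ is finite. We color a positive root \emph{red} if it lies in $I(u)$, \emph{blue} if it lies in $I(v)$, and \emph{white} otherwise. We give $-\beta$ the color of $\beta$, and call red and blue roots \emph{colored}. Since $u$ has full support, the red roots span $V$ and their reflections generate $W$. The same holds for the blue roots.

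Call a rank-two subsystem \emph{partial} if it contains a white root and at least two colored positive roots. Thus any two non-proportional colored roots span a subsystem that is full or partial. In a partial subsystem the colored positive roots form a segment, and they all have the same color by Lemma~\ref{lem:rainbow}.

We will build a linear map that collapses the plane of every partial subsystem, and then show that it kills all white roots.

\subsection{A projection}\label{sec:projection}

\begin{lemma}\label{lem:positive}
Let $\Psi$ be partial, with colored positive roots $\gamma_1,\ldots,\gamma_k$. For each $i$, the vector $\sum_{j\ne i}\langle\gamma_j,\gamma_i\rangle\gamma_j$ is congruent modulo $\R\gamma_i$ to a combination of the $\gamma_j$, $j\neq i$, with all coefficients strictly positive.
\end{lemma}
\begin{proof}
Number the $\gamma_j$ in angular order. If $\Psi$ is infinite, the coefficients $\langle\gamma_j,\gamma_i\rangle$ are already positive. So let $|\Psi^+|=m<\infty$ and $\theta=\pi/m$. Note that $2\le k<m$.

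If $1<i<k$, the images of the $\gamma_j$ in the line $\spn\Psi/\R\gamma_i$ point in both directions. Every element of that line is then a strictly positive combination of them.

If $i=1$, the images all point in the same direction. In that direction, the given vector has coordinate a positive multiple of
\[
\sum_{j=1}^{k-1}2\cos(j\theta)\sin(j\theta)=\frac{\sin((k-1)\theta)\sin(k\theta)}{\sin\theta}>0,
\]
which proves the claim. The case $i=k$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:projection}
There is a nonzero linear map $p:V\to V$ with the following properties.
\begin{enumerate}
\item For $\gamma\in I(w)$, the vector $p(\gamma)$ is a nonnegative combination of positive roots of the same color as $\gamma$.
\item If $\Psi$ is partial, the images under $p$ of its colored positive roots are all zero, or are all nonzero and proportional. In particular $\dim p(\spn\Psi)\le1$.
\end{enumerate}
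\end{lemma}
\begin{proof}
Define $M:V\to V$ by
\[
Mx=\sum_{\beta\in I(w)}\langle\beta,x\rangle\beta.
\]
For $\gamma\in I(w)$, group the terms of $M\gamma$ with $\beta\ne\gamma$ according to the subsystem $\Psi$ spanned by $\beta$ and $\gamma$. If $\Psi$ is full, then it is finite and $\sum_{\beta\in\Psi^+}\langle\beta,\gamma\rangle\beta=|\Psi^+|\gamma$, so the group contributes a multiple of $\gamma$. If $\Psi$ is partial, Lemma~\ref{lem:positive} applies. Hence for a large constant $c$ we can write
\[
(M+c)\gamma=\sum_{\beta\in I(w)}A_{\beta\gamma}\,\beta\qquad(\gamma\in I(w)),
\]
where $A_{\beta\gamma}>0$ if $\beta=\gamma$ or if $\beta,\gamma$ span a partial subsystem, and $A_{\beta\gamma}=0$ otherwise.

Divide $I(w)$ into \emph{classes} by the equivalence relation generated by spanning a partial subsystem. Each class has a single color. The matrix $A$ is block diagonal with one block for each class. Each block is irreducible with positive diagonal, hence primitive.

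Let $\lambda$ be the largest of the spectral radii of the blocks. By the Perron--Frobenius theorem \cite[Chapter 8]{HJ}, $(A/\lambda)^n$ converges as $n\to\infty$. On a block of spectral radius $\lambda$ the limit is a matrix of rank one with positive entries, and on every other block it is zero. Since $I(w)$ spans $V$, the limit
\[
p=\lim_{n\to\infty}\lambda^{-n}(M+c)^n
\]
exists. It kills each class of the second kind. It sends all roots in a class of the first kind to positive multiples of a single vector, which is a positive combination of the roots of that class and so is nonzero. The lemma follows.
\end{proof}

\subsection{Heavy roots}

Call a root $\gamma$ \emph{heavy} if it is colored and $p(\gamma)\neq0$. Let $H=-H$ be the finite set of heavy roots. Let
\[
Z=\{\zeta\in\Phi : p(\zeta)=0\text{ and }s_\zeta H=H\}.
\]
If $\zeta,\zeta'\in Z$, then $s_\zeta\zeta'\in Z$, since it is killed by $p$ and its reflection is $s_\zeta s_{\zeta'}s_\zeta$. Our goal is to prove that $\Phi=H\cup Z$.

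\begin{lemma}\label{lem:independent}
If $\gamma$ is a heavy red root and $\delta$ is a heavy blue root, then $p(\gamma)$ and $p(\delta)$ are linearly independent.
\end{lemma}
\begin{proof}
We may take $\gamma,\delta$ positive. Then $p(\gamma)$ and $p(\delta)$ are nonzero vectors in the cone spanned by $\Delta$, so neither is a negative multiple of the other. By Lemma~\ref{lem:projection}(1), $u$ sends $p(\gamma)$ into the opposite cone and keeps $p(\delta)$ in this one. So neither is a positive multiple of the other.
\end{proof}

\begin{lemma}\label{lem:span}
Every colored root lies in $H\cup Z$. The heavy red roots span $V$, and so do the heavy blue roots.
\end{lemma}
\begin{proof}
Let $\zeta$ be colored with $p(\zeta)=0$, and let $\delta\in H$. By Lemma~\ref{lem:projection}(2), the subsystem they span is not partial, so it is full. Thus $s_\zeta\delta$ is colored, and $p(s_\zeta\delta)=p(\delta)$. So $s_\zeta\delta$ is heavy, and it has the color of $\delta$ by Lemma~\ref{lem:independent}. In particular $\zeta\in Z$.

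Let $U$ be the span of the heavy blue roots. There is at least one such root, because the blue roots span $V$ and $p\neq0$. The space $U$ is stable under reflections in heavy blue roots, since these roots lie in $U$. It is stable under reflections in the other blue roots by the previous paragraph. So $U$ is $W$-stable and contains a root, and hence contains a simple root. If $\alpha_s\in U$ and $t$ is adjacent to $s$ in the Coxeter diagram, then $t\alpha_s-\alpha_s\in U$ is a nonzero multiple of $\alpha_t$. The diagram is connected, so $U=V$. The argument for red is the same.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
If a rank-two subsystem $\Psi$ contains two non-proportional colored roots, then $\Psi\subseteq H\cup Z$.
\end{lemma}
\begin{proof}
If $\Psi$ is full, this follows from Lemma~\ref{lem:span}. So let $\Psi$ be partial. Its colored roots include the first two roots $\gamma_1,\gamma_2$ from one end, so their reflections generate $W_\Psi$. By Lemma~\ref{lem:projection}(2) there are two cases.

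\smallskip\noindent\textbf{Case 1:} no colored root of $\Psi$ is heavy. Then $\gamma_1,\gamma_2\in Z$. Since $Z$ is closed under its own reflections, $\Psi\subseteq Z$.

\smallskip\noindent\textbf{Case 2:} every colored root of $\Psi$ is heavy. Let $L$ be the line $p(\spn\Psi)$, and put
\[
H_L=\{\delta\in H : p(\delta)\notin L\}.
\]
By Lemma~\ref{lem:independent}, $H_L$ contains all heavy roots of the color that is absent from $\Psi$. So $H_L$ spans $V$ by Lemma~\ref{lem:span}.

We claim that $W_\Psi$ permutes $H_L$. Let $\gamma\in\Psi$ be colored and let $\delta\in H_L$. The vectors $p(\gamma)$ and $p(\delta)$ are independent, so the subsystem spanned by $\gamma$ and $\delta$ is not partial. It is therefore full, and $s_\gamma\delta$ is colored. Moreover
\[
p(s_\gamma\delta)=p(\delta)-\langle\delta,\gamma\rangle p(\gamma)\notin L,
\]
so $s_\gamma\delta\in H_L$. The reflections $s_\gamma$ generate $W_\Psi$, and the claim follows.

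Now let $\eta\in\Psi$ be white. Since $H_L$ spans $V$, we can choose $\delta\in H_L$ with $\langle\delta,\eta\rangle\neq0$. By the claim, $s_\eta\delta\in H_L$. The subsystem $\Psi'$ spanned by $\eta$ and $\delta$ thus contains the white root $\eta$ and the non-proportional heavy roots $\delta$ and $s_\eta\delta$. So $\Psi'$ is partial and also falls under Case 2, with line $L'=\R p(\delta)\neq L$. It follows that
\[
p(\eta)\in L\cap L'=\{0\}.
\]
Applying the claim to $\Psi$ and to $\Psi'$, we see that $s_\eta$ permutes both $H_L$ and $H_{L'}$. The union of these two sets is $H$, so $\eta\in Z$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:pivot}]
We first check that $H\cup Z$ is stable under $s_\gamma$ for every colored root $\gamma$. This is clear if $\gamma\in Z$. Suppose that $\gamma\in H$, and take $\beta\in H\cup Z$ with $s_\gamma\beta\neq\pm\beta$. The subsystem spanned by $\gamma$ and $\beta$ contains a second heavy root not proportional to $\gamma$: namely $\beta$ if $\beta\in H$, and $s_\beta\gamma$ if $\beta\in Z$. So $s_\gamma\beta\in H\cup Z$ by Lemma~\ref{lem:key}.

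Now let $\Omega=\Phi^+\setminus(H\cup Z)$. Take $\eta\in\Omega$ and $\gamma\in I(w)$. By Lemma~\ref{lem:span}, $\eta$ is white. By Lemma~\ref{lem:key}, $\gamma$ is the only colored positive root in the subsystem spanned by $\gamma$ and $\eta$. So $\gamma$ is an end of that subsystem, and $s_\gamma\eta$ is positive. By the previous paragraph, $s_\gamma\eta\in\Omega$. The reflections $s_\gamma$ generate $W$, so $\Omega$ is a $W$-stable set of positive roots. Since $s_\eta\eta=-\eta$, such a set is empty. Thus $\Phi=H\cup Z$.

Put $J=\{s\in S : p(\alpha_s)=0\}$. As $p\neq0$, we have $J\neq S$. For $s\notin J$ the root $\alpha_s$ is heavy, so $p(\alpha_s)$ is a nonzero nonnegative combination of simple roots. Hence a positive root is killed by $p$ exactly when it lies in $\Phi_J$. This shows that
\[
Z=\Phi_J,\qquad H=\Phi\setminus\Phi_J,
\]
and in particular $\Phi^+\setminus\Phi_J\subseteq I(w)$.

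For $s\in J$ and $\delta\in\Phi^+\setminus\Phi_J$, the root $s\delta$ lies in $\Phi^+\setminus\Phi_J$ and $p(s\delta)=p(\delta)$. By Lemma~\ref{lem:independent}, $s\delta$ has the color of $\delta$. So $u$ and $v$ are inflated along $J$.

Finally, $W_J$ acts faithfully on $V$ and permutes the finite spanning set $H$, so it is finite. Then $\Phi=H\cup\Phi_J$ is finite, and so is $W$.
\end{proof}

\end{document}
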